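\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Per}{\mathcal{P}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Jac}{Jac}

\title{H\"older continuity of the isoperimetric profile in complete Riemannian manifolds with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. For a complete connected Riemannian manifold $M^n$ with $\Ric\geq(n-1)k$, we show that the isoperimetric profile satisfies $|I_M(v)-I_M(v')|\leq I_k(|v-v'|)$, where $I_k(h)$ is the boundary area of a ball of volume $h$ in the space form of curvature $k$. This gives a short proof of the theorem of Mu\~noz Flores and Nardulli on local $\left(1-\frac1n\right)$-H\"older continuity in bounded geometry. It also shows that their noncollapsing hypothesis can be dropped and that the estimate holds down to volume zero. The proof adds or removes a single ball with an arbitrary center, and uses curvature only through Bishop's inequality. A short proof that smooth domains and finite perimeter sets define the same profile is included.

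\bigskip
\centerline{\textbf{AMS subject classification:} 49Q20, 53C20, 53C21.}

\tableofcontents

\section{Introduction}\label{Sec:Intro}

Throughout, $M$ is a smooth, complete, connected Riemannian manifold without boundary, compact or not, of dimension $n\geq2$. We write $V$ for its volume measure, $A$ for its $(n-1)$-dimensional Hausdorff measure and $B(p,r)$ for its open metric balls. Integrals over subsets of $M$ are taken with respect to $V$. The simply connected space form of curvature $k$ is $\mathbb{M}^n_k$, and $\omega_n$ is the volume of the Euclidean unit ball. The perimeter of a measurable set $E\subseteq M$ is
\[
\Per(E):=\sup_X\int_E\Div X,
\]
where $X$ runs over the smooth compactly supported vector fields with $|X|\leq1$. We need three standard facts about it.
\begin{enumerate}
\item[(P1)] $\Per(M\setminus E)=\Per(E)$, and $\Per(\Omega)=A(\partial\Omega)$ for a smooth domain $\Omega$.
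\item[(P2)] If locally Lipschitz functions $u_j$ converge to $\chi_E$ in $L^1_{loc}(M)$, then $\Per(E)\leq\liminf_j\int_M|\nabla u_j|$.
\item[(P3)] If $V(E)$ and $\Per(E)$ are finite, there are $u_j\in C^\infty_c(M)$ with $u_j\to\chi_E$ in $L^1(M)$ and $\int_M|\nabla u_j|\to\Per(E)$.
\end{enumerate}
The first two follow from the divergence theorem. The third is the usual smooth approximation of $BV$ functions, valid on every complete manifold; see \cite[Proposition 1.4]{MPPP} and \cite[Section 2]{GP}.

\subsection{The isoperimetric profile}

\begin{definition}
Let $\tau_M$ be the family of relatively compact open sets with smooth boundary, the empty set included, and let $\tilde\tau_M$ be the family of sets of finite perimeter. The \textbf{isoperimetric profile} and the \textbf{weak isoperimetric profile} of $M$ are given, for $v\in[0,V(M)[$, by
\begin{align*}
I_M(v)&:=\inf\{A(\partial\Omega):\Omega\in\tau_M,\ V(\Omega)=v\},\\
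\tilde I_M(v)&:=\inf\{\Per(E):E\in\tilde\tau_M,\ V(E)=v\}.
\end{align*}
\end{definition}

\begin{definition}\label{Def:Model}
Let $s_k$ solve $s_k''+ks_k=0$ with $s_k(0)=0$, $s_k'(0)=1$. Put $\ell:=\pi/\sqrt k$ if $k>0$ and $\ell:=+\infty$ otherwise. For $0\leq t<\ell$, a sphere of radius $t$ in $\mathbb{M}^n_k$ has area $a(t):=n\omega_ns_k(t)^{n-1}$. The \textbf{model profile} is given, for $0\leq h<V(\mathbb{M}^n_k)$, by
\[
I_k(h):=a(R),\qquad\text{where}\quad\int_0^Ra(t)\,dt=h.
\]
\end{definition}

\subsection{Main results}

The first statement is Theorem 1 of \cite{MN}. We need it to pass from one profile to the other, so we give it an independent proof.

\begin{theorem}\label{Thm:Equivalence}
$I_M=\tilde I_M$ on $[0,V(M)[$.
\end{theorem}

Our main result is the following.

\begin{theorem}[Sharp modulus of continuity]\label{Thm:Main}
If $\Ric\geq(n-1)k$, then for all $v,v'\in[0,V(M)[$
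\begin{equation}\label{Eq:Main}
|I_M(v)-I_M(v')|\leq I_k(|v-v'|).
\end{equation}
\end{theorem}

\begin{corollary}[Uniform H\"older continuity]\label{Cor:Holder}
If $\Ric\geq(n-1)k$, then for each $b>0$ there is $L=L(n,k,b)$ such that
\[
|I_M(v)-I_M(v')|\leq L\,|v-v'|^{\frac{n-1}{n}}
\]
for all $v,v'\in[0,V(M)[$ with $|v-v'|\leq b$. When $k\geq0$, the constant $L=n\omega_n^{1/n}$ works for every $b$.
\end{corollary}

\begin{definition}
$M$ has \textbf{bounded geometry}, with constants $k\in\mathbb{R}$ and $v_0>0$, if $\Ric\geq(n-1)k$ and $V(B(p,1))\geq v_0$ for all $p\in M$.
\end{definition}

\begin{corollary}[The theorem of Mu\~noz Flores and Nardulli]\label{Cor:MN}
There is $C=C(n,k)\geq1$ with the following property. If $M$ has bounded geometry with constants $k,v_0$, then $I_M$ is continuous on $[0,V(M)[$, and
\begin{equation}\label{Eq:MN}
|I_M(v)-I_M(v')|\leq C\left(\frac{|v-v'|}{v_0}\right)^{\frac{n-1}{n}}
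\end{equation}
for all $v,v'\in[0,V(M)[$ with $|v-v'|\leq v_0$.
\end{corollary}

\begin{remark}
Theorem 2 of \cite{MN} asserts \eqref{Eq:MN} in the range
\[
|v-v'|\leq\frac1C\min\left(v_0,\Big(\frac{v}{I_M(v)+C}\Big)^n\right).
\]
Since $C\geq1$, Corollary \ref{Cor:MN} contains that theorem in full.
\end{remark}

\begin{remark}
Balls minimize perimeter in $\mathbb{M}^n_k$, so equality holds in \eqref{Eq:Main} for $M=\mathbb{M}^n_k$ and $v'=0$. Hence no smaller function of $|v-v'|$ can replace $I_k$.
\end{remark}

\begin{remark}
Corollary \ref{Cor:Holder} answers the questions raised in the introduction of \cite{MN}. Under a lower Ricci bound the profile is continuous even if $M$ collapses, and whether or not isoperimetric regions exist. It is $\frac{n-1}{n}$-H\"older on each interval $[0,b]\subset[0,V(M)[$, and uniformly locally so on $[0,V(M)[$. A single H\"older bound on all of $[0,V(M)[$ holds if $k\geq0$. It fails in hyperbolic space, whose profile grows linearly.
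\end{remark}

Some hypothesis on $M$ is necessary, since Nardulli and Pansu \cite{NP} found complete manifolds with discontinuous profile. The usual route to a H\"older estimate is that of Gallot \cite[Lemme 6.2]{Gal} for compact manifolds. To remove a volume $h$ from a set $E$, one searches for a ball of radius comparable to $h^{1/n}$ that contains at least this much of $E$. One then bounds the increase in perimeter by the area of the whole sphere. The difficulty is to find the ball. In \cite{MN} it is supplied by the concentration estimate \cite[Lemma 2.5]{Nar}, which requires noncollapsing and makes the admissible range of $|v-v'|$ depend on $v$ and $I_M(v)$. Adding volume is treated separately there, according to whether $V(M)$ is finite or not. Ritor\'e \cite{Rit} selects a ball by averaging in his proof of continuity on manifolds with a strictly convex Lipschitz exhaustion function. The argument of \cite{MN} was later adapted to nonsmooth spaces, see \cite[Section 4]{APPS}. The differential inequalities of \cite{APPS} yield local Lipschitz continuity on $]0,V(M)[$, but they too assume noncollapsing, and they rest on the theory of isoperimetric sets in $\mathrm{RCD}$ spaces; see the survey \cite{Poz}.

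The proof given here does not search for a ball. We fix any point $p$ and let $B=B(p,r)$ grow until $V(E\cap B)=h$. The radius may be very large, but only the part of the sphere inside $E$ creates new boundary. Integration by parts bounds the increase in perimeter by $\int_{E\cap B}H(d(p,\cdot))$, where $H(t)$ is the mean curvature of the model sphere of radius $t$. As $H$ is decreasing, this integral is at most its value for a model ball of volume $h$ about the pole, which is $I_k(h)$. Adding volume is the same operation applied to $M\setminus E$. No covering or concentration lemma, existence of minimizers or structure theory of finite perimeter sets is used.

The separate ingredients are known. Lemma \ref{Lemma:Cut} is a deformation inequality of the kind used by Gonzalez, Massari and Tamanini \cite{GMT} in $\mathbb{R}^n$, and by Nardulli and Osorio Acevedo \cite[Lemma 4.8]{NO} below the injectivity radius. The closest statements are those of Antonelli, Pasqualetto and Pozzetta \cite[Theorem 1.1]{APP} and of Pasqualetto and Rajala \cite[Theorem 1.2]{PR}. In order to study the regularity of minimizers, they deduce from Laplacian comparison that
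\[
\Per(E\setminus B(p,r))\leq\Per(E)+\frac{C}{r}\,V(E\cap B(p,r))
\]
for bounded $r$. Ritor\'e \cite{Rit} uses a similar integration by parts to prove monotonicity of the profile. Lemma \ref{Lemma:Bathtub} is an instance of the bathtub principle \cite[Theorem 1.14]{LL}. The case $v'=0$ of \eqref{Eq:Main} is the comparison $I_M\leq I_k$ of Morgan and Johnson \cite{MJ} and of Mondino and Nardulli \cite[Proposition 3.2]{MoN}. Our contribution is to combine the two lemmas into a bound that depends on neither the center nor the radius of the ball. We have not found this argument, or Theorem \ref{Thm:Main}, in the literature.

\subsection{Plan of the article}
\begin{enumerate}
\item Section \ref{Sec:Weak} proves Theorem \ref{Thm:Equivalence}, with no curvature assumption.
\item Section \ref{Sec:Holder} proves Theorem \ref{Thm:Main} and then its two corollaries.
\end{enumerate}

\section{Equality of the weak and strong profiles}\label{Sec:Weak}

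We use the classical approximation by level sets, and correct the error in volume with the flow of one fixed vector field. This is the idea of Almgren's volume-fixing variations, see \cite[Lemma 17.21]{Mag}. A flow preserves smoothness, so we do not need to prepare balls inside and outside the set as in \cite{MN}.

\begin{proof}[Proof of Theorem \ref{Thm:Equivalence}]
By (P1) we have $\tilde I_M\leq I_M$, and both vanish at $0$. It remains to show that $I_M(v)\leq\Per(E)$ whenever $E\in\tilde\tau_M$ has volume $v\in\,]0,V(M)[$.

Take $u_j$ as in (P3), and choose $\eta_j\in\,]0,\frac12[$ with $\eta_j\to0$ and $\|u_j-\chi_E\|_1/\eta_j\to0$. By the coarea formula and Sard's theorem, $u_j$ has a regular value $t_j\in\,]\eta_j,1-\eta_j[$ with
\[
A(\{u_j=t_j\})\leq\frac1{1-2\eta_j}\int_M|\nabla u_j|.
\]
Then $\Omega_j:=\{u_j>t_j\}$ belongs to $\tau_M$, and $|u_j-\chi_E|\geq\eta_j$ on $\Omega_j\triangle E$. Hence
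\begin{equation}\label{Eq:Approx}
V(\Omega_j\triangle E)\to0,\qquad\limsup_jA(\partial\Omega_j)\leq\Per(E).
\end{equation}

Since $M$ is connected and $\chi_E$ is not a.e.\ constant, the distributional gradient of $\chi_E$ is nonzero. So there is a smooth compactly supported vector field $X$ with $\int_E\Div X>0$. Let $\Phi_s$ be its flow. The function $s\mapsto V(\Phi_s(E))=\int_E\Jac\Phi_s$ has derivative $\int_E\Div X$ at $0$, so for every small $\varepsilon>0$
\[
V(\Phi_{-\varepsilon}(E))<v<V(\Phi_\varepsilon(E)).
\]
Fix such an $\varepsilon$. The Jacobians of $\Phi_{\pm\varepsilon}$ are bounded, so by \eqref{Eq:Approx} these inequalities also hold with $\Omega_j$ in place of $E$ when $j$ is large. By continuity there is $\sigma_j\in\,]-\varepsilon,\varepsilon[$ such that $\Phi_{\sigma_j}(\Omega_j)\in\tau_M$ has volume exactly $v$. Therefore
\[
I_M(v)\leq\Lambda_\varepsilon^{n-1}A(\partial\Omega_j),\qquad\text{where }\Lambda_\varepsilon:=\sup_{|s|\leq\varepsilon}\,\sup_M\|d\Phi_s\|.
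\]
Let $j\to\infty$ and then $\varepsilon\to0$. As $X$ has compact support, $\Lambda_\varepsilon\to1$, and we obtain $I_M(v)\leq\Per(E)$.
\end{proof}

\section{H\"older continuity of \texorpdfstring{$I_M$}{the profile} under a lower Ricci bound}\label{Sec:Holder}

Assume that $\Ric\geq(n-1)k$. Fix any $p\in M$ and put $\rho:=d(p,\cdot)$. With the notation of Definition \ref{Def:Model}, let
\[
H:=\frac{a'}{a}=(n-1)\frac{s_k'}{s_k}\qquad\text{on }]0,\ell[.
\]
This function is decreasing, because $H'=-(n-1)/s_k^2$.

Outside a null set, $M$ is parametrized by polar coordinates $(t,\theta)$ at $p$, with $0<t<c(\theta)$, where $c(\theta)\leq\ell$ is the cut distance. Write $dV=J(t,\theta)\,dt\,d\theta$. Bishop's comparison theorem \cite[Theorem III.4.3]{Cha} states that
\[
J\leq s_k^{n-1}\qquad\text{and}\qquad\partial_tJ\leq HJ\qquad\text{for }0<t<c(\theta).
\]
The first inequality gives, for every Borel function $\psi\geq0$,
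\begin{equation}\label{Eq:Volume}
\int_M\psi(\rho)\leq\int_0^\ell\psi(t)\,a(t)\,dt.
\end{equation}
In particular $V(M)\leq V(\mathbb{M}^n_k)$, so the right side of \eqref{Eq:Main} is defined. Also, spheres about $p$ have zero volume, and $H(\rho)\in L^1_{loc}(M)$ since $|H|a=|a'|$.

The second inequality gives the familiar weak Laplacian comparison: for every compactly supported Lipschitz function $f\geq0$,
\begin{equation}\label{Eq:Laplace}
-\int_M\langle\nabla\rho,\nabla f\rangle\leq\int_MfH(\rho).
\end{equation}
Indeed, $fJ$ is nonnegative and vanishes at $t=0$, so along each ray
\[
-\int_0^{c(\theta)}(\partial_tf)J\,dt\leq\int_0^{c(\theta)}f\,\partial_tJ\,dt\leq\int_0^{c(\theta)}fHJ\,dt,
\]
and we integrate in $\theta$.

The first lemma estimates the cost of removing a ball of any radius.

\begin{lemma}\label{Lemma:Cut}
Let $F\in\tilde\tau_M$, and suppose that $F$ or $M\setminus F$ has finite volume. Then for every ball $B=B(p,r)$,
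\[
\Per(F\setminus B)\leq\Per(F)+\int_{F\cap B}H(\rho).
\]
\end{lemma}

\begin{proof}
Apply (P3) to $F$, or apply it to $M\setminus F$ and subtract the resulting functions from $1$. After truncating and passing to a subsequence, we have Lipschitz functions $u_j:M\to[0,1]$ with $u_j\to\chi_F$ a.e.\ and $\limsup_j\int_M|\nabla u_j|\leq\Per(F)$.

The cutoff functions $\varphi_j:=\min\{1,j(r-\rho)^+\}$ vanish outside $B$, converge pointwise to $\chi_B$, and satisfy $\langle\nabla\rho,\nabla\varphi_j\rangle=-|\nabla\varphi_j|$ a.e. Since $|\nabla\rho|=1$ a.e., inequality \eqref{Eq:Laplace} with $f=u_j\varphi_j$ gives
\[
\int_Mu_j|\nabla\varphi_j|\leq\int_M\varphi_j|\nabla u_j|+\int_Mu_j\varphi_jH(\rho).
\]
Consequently
\begin{align*}
\int_M\big|\nabla\big((1-\varphi_j)u_j\big)\big|
&\leq\int_M(1-\varphi_j)|\nabla u_j|+\int_Mu_j|\nabla\varphi_j|\\
&\leq\int_M|\nabla u_j|+\int_Mu_j\varphi_jH(\rho).
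\end{align*}
Now $(1-\varphi_j)u_j\to\chi_{F\setminus B}$ and $u_j\varphi_j\to\chi_{F\cap B}$, boundedly and a.e. We conclude by (P2) on the left and dominated convergence on the right.
\end{proof}

The second lemma bounds this cost in terms of the removed volume alone.

\begin{lemma}\label{Lemma:Bathtub}
If $D\subset M$ is bounded and measurable, with volume $h\in\,]0,V(M)[$, then
\[
\int_DH(\rho)\leq I_k(h).
\]
\end{lemma}

\begin{proof}
Let $R\in\,]0,\ell[$ satisfy $\int_0^Ra(t)\,dt=h$. Using \eqref{Eq:Volume}, the monotonicity of $H$ and the identity $Ha=a'$, we get
\begin{align*}
\int_DH(\rho)-H(R)h&\leq\int_M\big(H(\rho)-H(R)\big)^+\\
&\leq\int_0^R\big(H(t)-H(R)\big)a(t)\,dt=a(R)-H(R)h.
\end{align*}
Since $a(R)=I_k(h)$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
We show that for all $v,v'\in[0,V(M)[$
\begin{equation}\label{Eq:OneSided}
I_M(v')\leq I_M(v)+I_k(h),\qquad h:=|v-v'|.
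\end{equation}
This is trivial if $v'=0$ or $v'=v$, so we exclude these cases. Let $\Omega\in\tau_M$ have volume $v$. Put $F:=\Omega$ if $v'<v$, and $F:=M\setminus\Omega$ if $v'>v$. In both cases $\Per(F)=A(\partial\Omega)$ and $0<h<V(F)$.

The function $r\mapsto V(F\cap B(p,r))$ is continuous, vanishes at $0$ and tends to $V(F)$ as $r\to\infty$. Hence some ball $B=B(p,r)$ satisfies $V(F\cap B)=h$. If $v'<v$, the set $F\setminus B=\Omega\setminus B$ has volume $v'$. If $v'>v$, the complement of $F\setminus B$, which is $\Omega\cup B$, has volume $v'$. So Theorem \ref{Thm:Equivalence}, (P1) and the two lemmas give
\[
I_M(v')\leq\Per(F\setminus B)\leq\Per(F)+\int_{F\cap B}H(\rho)\leq A(\partial\Omega)+I_k(h).
\]
The infimum over $\Omega$ yields \eqref{Eq:OneSided}. The case $v=0$ shows that $I_M$ is finite, and exchanging $v$ and $v'$ then gives \eqref{Eq:Main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Holder}]
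Replacing $k$ by $\min\{k,0\}$, we may assume that $k\leq0$. The ratio $I_k(h)/h^{\frac{n-1}{n}}$ is continuous on $]0,+\infty[$. It tends to $n\omega_n^{1/n}$ as $h\to0$, because $s_k(t)/t\to1$, and it is constant if $k=0$. Let $L$ be its supremum on $]0,b]$, and apply Theorem \ref{Thm:Main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:MN}]
Again we may assume that $k\leq0$. Put
\[
b:=\int_0^1a(t)\,dt,\qquad L:=L(n,k,b),\qquad C:=\max\big\{1,\,Lb^{\frac{n-1}{n}}\big\}.
\]
These numbers depend only on $n$ and $k$, and $v_0\leq V(B(p,1))\leq b$ by \eqref{Eq:Volume}. If $|v-v'|\leq v_0$, Corollary \ref{Cor:Holder} therefore gives
\[
|I_M(v)-I_M(v')|\leq Lv_0^{\frac{n-1}{n}}\left(\frac{|v-v'|}{v_0}\right)^{\frac{n-1}{n}}\leq C\left(\frac{|v-v'|}{v_0}\right)^{\frac{n-1}{n}}.
\]
The value $v=0$ is allowed here, so $I_M$ is continuous on all of $[0,V(M)[$.
\end{proof}

\end{document}
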